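\documentclass{amsart}
\usepackage{amsmath,amssymb,amsthm,mathrsfs}

\def\bR{\mathbf{R}}
\def\bZ{\mathbf{Z}}
\def\cA{\mathcal{A}}
\def\cC{\mathcal{C}}
\def\cE{\mathcal{E}}
\def\cQ{\mathcal{Q}}
\def\cU{\mathcal{U}}
\def\sL{\mathscr{L}}
\def\sA{\mathsf{A}}
\def\eps{\varepsilon}
\def\de{\delta}
\def\vt{\vartheta}
\def\d{\partial}
\def\grad{\nabla}
\def\la{\langle}
\def\ra{\rangle}
\def\be{\begin{equation}}
\def\ee{\end{equation}}
\newcommand{\Div}{\operatorname{div}}
\newcommand{\Dist}{\operatorname{dist}}
\newcommand{\id}{\operatorname{id}}
\newcommand{\step}[1]{\smallskip\noindent{\it #1}\par}

\newtheorem{thm}{Theorem}[section]
\newtheorem{lem}[thm]{Lemma}
\newtheorem{cor}[thm]{Corollary}
\newtheorem{prop}[thm]{Proposition}
\numberwithin{equation}{section}

\begin{document}

\title[Uniform stability of the 2D quantization flow]{Quantization of measures and gradient flows: \\ uniform stability of the particle system \\ in the plane}
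\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
We study the gradient flow of the quadratic quantization energy of $N$ points on a flat two-dimensional torus, for a density $\rho$ close to a constant. For constant $\rho$, Caglioti, Golse and Iacobelli proved that the formal limit of this flow as $N\to\infty$ relaxes to the hexagonal lattice if the initial perturbation is small in a Sobolev space embedded in $C^{1,\alpha}$. We show that: (1) the particle system itself is stable, uniformly in $N$, near every lattice satisfying the Legendre--Hadamard condition, under a scale-invariant hypothesis which holds as soon as the Delaunay triangles are nearly equilateral, whatever their sizes and orientations; (2) the discrete and continuous flows stay close for all times; (3) near the hexagonal lattice, the limiting density of points behaves like $\rho^{5/13}$, and it differs from the optimal density $\rho^{1/2}$ unless $\rho$ is constant.
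\end{abstract}

\maketitle

\section{Introduction}

To \emph{quantize} a density $\rho$ on a domain $\Omega$ is to replace it by a measure carried by $N$ points, with as small an error as possible. For the quadratic Monge--Kantorovich cost, and after optimizing the masses, the error is
$$
\cQ(x^1,\dots,x^N)=\int_\Omega\min_i|y-x^i|^2\rho(y)\,dy .
$$
In dimension $d$, the minimizers of $\cQ$ are asymptotically distributed with a density proportional to $\rho^{d/(d+2)}$ \cite[Theorem 7.5]{GL}. In the plane, hexagonal arrangements are asymptotically optimal \cite{FT}.

\subsection{The dynamical approach and earlier results}

Caglioti, Golse and Iacobelli proposed to study this problem through the gradient flow of $\cQ$, regarding the points as the image of a reference lattice under a deformation. Three questions arise. Can the particle flow be controlled uniformly in $N$? Does it stay close to a continuous flow for all times? Does it select the optimal density? In dimension $1$, for $\rho$ close to a constant in $C^2$ and suitable initial data, the three answers are positive \cite{CGI1}.

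In dimension $2$, the paper \cite{CGI2} computes the limiting functional for $\rho\equiv1$ near the hexagonal lattice. Its Theorem 1.3 states that the gradient flow of this functional converges exponentially fast to the identity if the initial deformation is close to the identity in $W^{\sigma,p}$, with $p>2$ and $\sigma>1+2/p$. The particle flow appears there only in simulations.

Recently, Ayd{\i}n and Iacobelli \cite{AI} obtained the limiting functional, its local minimality and exponential relaxation for the body-centered cubic lattice in dimension $3$. They also wrote the particle flow as a finite difference scheme whose formal limit is the continuous flow. Luo and Xie \cite{LX} proved stability estimates for the discrete energy of the same lattice, in a neighborhood independent of the period. Lloyd's correction is used in \cite{DG} to keep moving Voronoi meshes quasi-uniform. Discrete-to-continuum limits near stable lattices are also known in elasticity, for statics and for wave propagation \cite{OT,Br}. To our knowledge, the three questions above have remained open in the plane.

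\subsection{Setting and main results}

Let $e_j$, $j\in\bZ/6\bZ$, be the unit vector of argument $(j-1)\pi/3$, and let $\sL=\bZ e_1\oplus\bZ e_2$. Fix a flat torus $\Omega=\bR^2/\Lambda$. We normalize $\rho\in C^2(\Omega)$ to be close to $1$, rather than to have unit mass.

A \emph{deformation} is a continuous map $X:\bR^2\to\bR^2$ such that $x\mapsto X(x)-Ax$ is $\Gamma$-periodic, where $A$ is a matrix with $\det A=1$ and $\Gamma=A^{-1}\Lambda$. Set $\Pi=\bR^2/\Gamma$. A number $h>0$ is \emph{admissible} if $\Gamma\subset h\sL$. The nodes $x\in h\sL$ then give $N=2|\Omega|/(\sqrt3h^2)$ particles $X(x)$ in $\Omega$, and we assume $N\ge2$. We say that $X$ has \emph{mesh $h$} if it is affine on each equilateral triangle of $h\sL$ (the \emph{reference triangles}). The setting of \cite{CGI2} is $\Lambda=\sL$, $A=I$, $h=1/n$.

After multiplication by $h^{-4}$, the gradient flow of $\cQ$ reads \cite{DFG}
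\be\label{ODE}
\d_tX_h(t,x)=\frac2{h^4}\int_{V(t,x)}\big(y-X_h(t,x)\big)\rho(y)\,dy,\qquad x\in h\sL,
\ee
where $V(t,x)$ is the Voronoi cell of $X_h(t,x)$ in the periodic set $X_h(t,h\sL)$.

Let $\cA$ be the set of matrices $M$ with $\det M>0$ such that the triangle $(0,Me_1,Me_2)$ is acute. For $M\in\cA$, let $W_M$ be the Voronoi cell of $0$ in $M\sL$, and set
$$
F(M)=\int_{W_M}|y|^2dy=\tfrac1{48}\sum_{k=1}^3|Me_k|^4\kappa_k(3+\kappa_k^2),
$$
where $\kappa_k$ is the cotangent of the angle of that triangle opposite to the side parallel to $Me_k$. This is the function computed in \cite{CGI2}. The $L^2$-gradient flow of $\int_\Pi\rho(X)F(\grad X)\,dx$ is
\be\label{PDE}
\d_tX=\Div\big(\rho(X)\grad F(\grad X)\big)-F(\grad X)\grad\rho(X).
\ee

The Legendre--Hadamard condition defines the open cone
$$
\cU=\{M\in\cA:\ \grad^2F(M)(v\otimes\xi,v\otimes\xi)>0\ \text{ for all }v,\xi\ne0\}.
$$
A \emph{stable cone} is a subset $\cC\subset\cU$, invariant under multiplication by positive numbers, whose intersection with the unit sphere is compact. Matrices carry the operator norm, and we set
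$$
\cC_\eps=\{M\neq0:\Dist(M,\cC)\le\eps|M|\}.
$$
The main example is the cone of orientation-preserving similarities, which corresponds to hexagonal lattices.

Given $\cC$, a deformation $X$ is called \emph{$\de$-flat} if for every $x\in\bR^2$ and $r>0$ there is $M\in\cC$ such that
\be\label{flat}
|X(x+z)-X(x)-Mz|\le\de r|M|\qquad\text{for }|z|\le r .
\ee
For a deformation of mesh $h$ we require this only for $r\ge h$. The matrix $M$ may depend on both $x$ and $r$, so that $\grad X$ need not be close to a constant, nor even bounded.

Finally, set $\vt(t)=\max(1,t^{-1/2})$ and
$$
D_jX(x)=\frac{X(x+he_j)-X(x)}h,\qquad|D^2X(x)|=\max_{j,k}|D_jD_kX(x)|,\qquad x\in h\sL .
$$
Our first result concerns the particle system.

\begin{thm}\label{T-part}
Let $\cC$ be a stable cone. There are $\de_0,K>0$, depending only on $\cC$ and $\Omega$, with the following property. Let $0<\de\le\de_0$, let $\|\rho-1\|_{C^2}\le\de$, and let $X_h^{in}$ be a $\de$-flat deformation of any admissible mesh $h$. Then the solution of \eqref{ODE} starting from $X^{in}_h$ exists for all $t\ge0$. The image of the reference triangulation is at all times the Delaunay triangulation of the particles, and
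$$
\grad X_h(t)\in\cC_{K\de},\qquad\|D^2X_h(t)\|_\infty\le K\de\,\vt(t).
$$
If $\rho\equiv1$, there is $b\in\bR^2$ such that
$$
\|X_h(t)-A-b\|_{L^2(\Pi)}\le K\de\,e^{-\gamma_ht},
$$
where $\gamma_h\ge1/K$ is the spectral gap of \eqref{ODE} linearized at the lattice $X_h(x)=Ax$.
\end{thm}

The proof of Theorem \ref{T-part} is given in section \ref{S-part}, after the preparations of sections \ref{S-cell} and \ref{S-lin}. Near the hexagonal lattice, the theorem can be stated without any reference configuration.

\begin{cor}\label{C-angle}
Let $\rho\equiv1$. There are $\de_0,K>0$ depending only on $\Omega$ such that the following holds. Take any $N\geq 2$ points in $\Omega$ whose Delaunay triangles have all their angles within $\de\le\de_0$ of $\pi/3$. Along the flow \eqref{ODE} the angles stay within $K\de$ of $\pi/3$, and the points converge to a translate of a Bravais lattice, with exponential rate at least $1/K$.
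\end{cor}

In this corollary the sizes of the triangles may differ by a factor $N^{c\de}$, and their orientation may turn by an angle $c\de\log N$, for some $c>0$. This happens for the map equal to $z(|z|/r_0)^{c\de(1+i)}$ in a disc of radius $r_0$ and to the identity outside.

Every $A\in\cU$ belongs to a stable cone. The next statement shows that this range of lattices is optimal, up to the degenerate case in which the Legendre--Hadamard form is nonnegative but not positive.

\begin{prop}\label{P-sharp}
Let $\rho\equiv1$, and let $A\in\cA$, $\det A=1$, satisfy $\grad^2F(A)(v\otimes\xi,v\otimes\xi)<0$ for some $v,\xi$. For every small admissible $h$, each neighborhood of the lattice $X_h(x)=Ax$ contains initial data whose flow does not converge to a translate of this lattice. Such matrices $A$ exist.
\end{prop}

Our second result concerns the continuous flow and the limit $N\to\infty$. A solution of \eqref{PDE} is a family of deformations $X(t)$ with a common matrix $A$, continuous on $[0,\infty)\times\bR^2$ and locally Lipschitz for $t>0$, which satisfies the equation almost everywhere.

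\begin{thm}\label{T-cont}
Let $\cC$ be a stable cone. There are $\de_0,K,C,\gamma>0$, depending only on $\cC$ and $\Omega$, with the following property. Let $0<\de\le\de_0$, let $\|\rho-1\|_{C^2}\le\de$, and let $X^{in}$ be a $\de$-flat deformation for which some $h$ is admissible.

{\rm(i)} There is a unique solution of \eqref{PDE} with $X(0)=X^{in}$ such that, for $t>0$,
\be\label{class}
\grad X(t)\in\cC_{K\de},\qquad|\grad^2X(t)|\le K\de\,\vt(t),\qquad|\grad X(t)|\le K\vt(t)^{1/5}.
\ee

{\rm(ii)} There are a stationary solution $X_\rho$, depending only on $\rho$ and $A$, and $a\in\bR^2$ such that $\|X(t)-X_\rho(\cdot+a)\|_{C^1}\le Ce^{-\gamma t}$ for $t\ge1$.

{\rm(iii)} For each admissible $h$, let $X_h$ solve \eqref{ODE} with $X_h(0)=X^{in}$ on $h\sL$. There are shifts $a_h(t)\in\bR^2$ such that
$$
\|X_h(t)-X(t,\cdot+a_h(t))\|_{L^2(\Pi)}\le C\big(h+e^{-\gamma t}h^{1-C\de}\big)\qquad\text{for all }t\ge0 .
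$$
If $\rho\equiv1$, then $X_\rho=A$ and one can take $a_h=0$.
\end{thm}

The proof of Theorem \ref{T-cont} occupies section \ref{S-cont}. Already for $\rho\equiv1$ and $A=I$, parts (i) and (ii) remove the Sobolev hypothesis of \cite[Theorem 1.3]{CGI2}. Smallness of $X^{in}-\id$ in $W^{1,\infty}$ suffices, and so does smallness of the Beltrami coefficient of a quasiconformal $X^{in}$ (Lemma \ref{L-flat}).

The shifts $a_h$ only relabel the points and do not change the image measure $X(t)_\#dx$. Thus (iii) bounds the $2$-Wasserstein distance between the empirical measure and the normalized measure $X(t)_\#dx$ by $CN^{-1/2+C\de}$ for all times, and by $CN^{-1/2}$ for large times. No measure carried by $N$ points approximates a bounded density better than to order $N^{-1/2}$.

Our last result answers the third question in the negative.

\begin{thm}\label{T-dens}
In Theorem \ref{T-cont}, let $\cC$ be the cone of similarities and $A=I$. The density $\nu_\rho$ of $(X_\rho)_\#dx$ satisfies
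$$
\big\|\grad\log\nu_\rho-\tfrac5{13}\grad\log\rho\big\|_{L^2(\Omega)}\le C\|\rho-1\|_{C^2}\|\grad\log\rho\|_{L^2(\Omega)} .
$$
In particular, if $\de_0$ is small enough and $\rho$ is not constant, $\nu_\rho$ is not proportional to $\rho^{1/2}$.
\end{thm}

Theorem \ref{T-dens} is proved in section \ref{S-dens}. Gersho \cite{Ge} observed long ago that, in the plane, a single deformation of a lattice cannot be asymptotically optimal unless $\log\rho$ is harmonic. The theorem identifies, to first order, the density which the dynamics selects instead.

The main step is an a priori estimate for \eqref{ODE}. We freeze the coefficients and use Duhamel's formula in scale-invariant norms, as is done for parabolic equations with rough data in \cite{KL,CHN}. Since the diffusion coefficient is of size $|\grad X|^2$, we rescale around each point according to the local gradient, in the spirit of intrinsic scaling \cite{DB}. The use of the determinant as a null Lagrangian in section \ref{S-cont} is taken from \cite{CGI2}.

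We do not treat densities far from a constant, or initial data with topological defects. We do not know whether the loss $C\de$ in (iii), or the shifts for nonconstant $\rho$, can be removed.

\section{The velocity of a single particle}\label{S-cell}

Henceforth $C,c>0$ denote constants depending only on $\cC$ and $\Omega$. We fix $\eps_0>0$ such that $\cC_{2\eps_0}$ is a stable cone, and $\eps\le\eps_0$ is always assumed to be small in terms of these constants. For $k=1,2,3$ we write $\d_k=e_k\cdot\grad$ and
$$
\Delta_kX(x)=h^{-2}\big(X(x+he_k)-2X(x)+X(x-he_k)\big)=-D_kD_{k+3}X(x).
$$

Let $X$ have mesh $h$. Since $e_{j-1}+e_{j+1}=e_j$, the jump of $\grad X$ across the edge $[x,x+he_j]$ is of size $h|D_{j-1}D_{j+1}X(x)|$. Hence, for two reference triangles $T,T'$ with a common vertex $x$, and for arbitrary points $y,z$,
\be\label{osc}
\begin{aligned}
\big|\grad X|_T-\grad X|_{T'}\big|&\le Ch|D^2X(x)|,\\
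|\grad X(y)-\grad X(z)|&\le C\|D^2X\|_\infty(|y-z|+h).
\end{aligned}
\ee

Call $X$ \emph{acute} if $\grad X\in\cA$ on every triangle. The six image angles at a node then add up to a positive multiple of $2\pi$ smaller than $3\pi$, that is, to $2\pi$. So $X$ is a proper local homeomorphism of the plane, hence a homeomorphism. The image triangulation is acute, hence Delaunay, and each Voronoi cell is the hexagon formed by six circumcenters. In particular, the particle nearest to a point of an image triangle is one of its vertices. For $\rho\equiv1$, a triangle with gradient $M$ therefore contributes exactly $\frac12h^4F(M)$ to $\cQ$, so that
\be\label{FE}
\cQ=\tfrac2{\sqrt3}h^2\int_\Pi F(\grad X)\,dx .
\ee
With $\la u,v\ra_h=\frac{\sqrt3}2h^2\sum_xu(x)\cdot v(x)$, the flow \eqref{ODE} for $\rho\equiv1$ becomes
\be\label{weak}
\la\d_tX,\phi\ra_h=-\int_\Pi\grad F(\grad X):\grad\phi\,dx
\ee
for all periodic piecewise affine $\phi$.

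For $M\in\cA$, define the symmetric matrices
$$
B_k(M)=\tfrac12\kappa_k\,Me_k\otimes Me_k-\tfrac16\kappa_k^3\,(Me_k)^\perp\otimes(Me_k)^\perp,\qquad S(M)=2\int_{W_M}y\otimes y\,dy .
$$
They are smooth and homogeneous in $M$, of degrees $2$ and $4$. Extending them by a homogeneous cutoff, we see that for $M,M'\in\cC_{\eps_0}$ and $m=|M|+|M'|$,
\be\label{Lip}
|B_k(M)-B_k(M')|\le Cm|M-M'|,\qquad|S(M)-S(M')|\le Cm^3|M-M'| .
\ee

\begin{lem}\label{L-vel}
Let $X$ be acute and $\|\rho-1\|_{C^2}\le\beta\le\frac12$. Let $M\in\cC_{\eps}$ be the gradient on a triangle with vertex $x$, and assume $h|D^2X(x)|\le\eps|M|$. Then the right-hand side of \eqref{ODE} at $x$ equals
$$
\rho(X)\sum_{k=1}^3B_k(M)\Delta_kX+S(M)\grad\rho(X)+\cE,
$$
where
$$
|\cE|\le Ch\big(|M||D^2X|^2+\beta|M|^3|D^2X|+\beta|M|^5\big).
$$
Moreover, its norm is at most $C(|M|^2|D^2X|+\beta|M|^4)$.
\end{lem}

\begin{proof}
Set $p_j=D_jX(x)$ and $W(p)=\{y:2y\cdot p_j\le|p_j|^2\text{ for all }j\}$. The Voronoi cell is $X(x)+hW(p)$, so the velocity is
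\be\label{vel}
\frac2h\int_{W(p)}y\,\rho(X+hy)\,dy .
\ee
The function $\Psi(p)=2\int_{W(p)}y\,dy$ is smooth near $p^0=(Me_j)_j$ and homogeneous of degree $3$. It vanishes at $p^0$ by central symmetry, and $|p-p^0|\le Ch|D^2X|$ by \eqref{osc}.

Let $q=Me_j$, and set $\kappa_{k+3}=\kappa_k$. The $j$-th side of $W(p^0)$ consists of the points $y=\frac12q+sq^\perp$ with $|s|\le\kappa_j/2$. If $p_j$ moves with velocity $v$, this side moves with normal velocity $(q-y)\cdot v/|q|$. Therefore
$$
\d_{p_j}\Psi(p^0)v=2\int_{-\kappa_j/2}^{\kappa_j/2}(\tfrac12q+sq^\perp)\big((\tfrac12q-sq^\perp)\cdot v\big)ds=B_j(M)v,
$$
with $B_{k+3}=B_k$. Since $p_k+p_{k+3}=h\Delta_kX$, Taylor's formula gives
$$
h^{-1}\Psi(p)=\sum_kB_k(M)\Delta_kX+O(h|M||D^2X|^2).
$$
Also $2\int_{W(p)}y\otimes y\,dy=S(M)+O(h|M|^3|D^2X|)$. Expanding $\rho(X+hy)$ in \eqref{vel} with a second order remainder gives the first claim. A first order remainder gives the second.
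\end{proof}

\begin{lem}\label{L-id}
For $M\in\cA$ and $v,\xi\in\bR^2$,
\be\label{acou}
\grad^2F(M)(v\otimes\xi,v\otimes\xi)=\sum_k(e_k\cdot\xi)^2\,v\cdot B_k(M)v .
\ee
For maps in $W^{2,\infty}_{loc}$ with $\grad X\in\cA$, equation \eqref{PDE} is equivalent to
\be\label{PDE2}
\d_tX=\rho(X)\sum_kB_k(\grad X)\d_k^2X+S(\grad X)\grad\rho(X).
\ee
\end{lem}

\begin{proof}
Identity \eqref{weak} is local, so it can be linearized at the infinite lattice $X=M$. By the previous proof,
\be\label{hess}
-\Big\la\phi,\sum_kB_k(M)\Delta_k\phi\Big\ra_h=\int\grad^2F(M)(\grad\phi,\grad\phi)\,dx
\ee
for piecewise affine $\phi$, either compactly supported or periodic. Let $\phi$ interpolate a fixed test function, let $h\to0$, and compare the symbols of the two quadratic forms. This gives \eqref{acou}, and hence $\Div\grad F(\grad X)=\sum_kB_k(\grad X)\d_k^2X$.

Next, for any matrix $P$ and small $\tau$, the set $(I+\tau P)W_M$ is a fundamental domain of $(I+\tau P)M\sL$. Thus
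$$
F((I+\tau P)M)\le\det(I+\tau P)\int_{W_M}|(I+\tau P)y|^2dy,
$$
with equality at $\tau=0$. The derivatives at $\tau=0$ agree, which means that $\grad F(M)M^T=S(M)+F(M)I$. Expanding the divergence in \eqref{PDE} now gives \eqref{PDE2}.
\end{proof}

At $M=I$ we have $\kappa_k=1/\sqrt3$ and $B_k(I)=\frac1{18\sqrt3}(10e_k\otimes e_k-I)$, whence
\be\label{hex}
\sum_k(e_k\cdot\xi)^2B_k(I)=\frac{3|\xi|^2I+10\,\xi\otimes\xi}{24\sqrt3},\qquad S(I)=F(I)I=\frac{5}{24\sqrt3}I .
\ee
This agrees with the expansion in \cite[Theorem 1.2]{CGI2}. Since $F$ is homogeneous and invariant under rotations, the similarities form a stable cone.

\section{Stable lattices and flat deformations}\label{S-lin}

The operator $\sum_kB_k(M)\Delta_k$ has symbol $-h^{-2}P_M(h\xi)$, where
$$
P_M(\xi)=\sum_k|e^{i\xi\cdot e_k}-1|^2B_k(M).
$$
The next lemma shows that stability for long waves implies stability at all wavelengths.

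\begin{lem}\label{L-ker}
Let $M\in\cC_{\eps_0}$ with $|M|=1$. Then $P_M(\xi)\ge c|\xi|^2I$ on the Brillouin zone of $\sL$. Let $G(\tau,x)$, $x\in h\sL$, be the convolution kernel of $\exp(\tau\lambda\sum_kB_k(M)\Delta_k)$, where $\frac12\le\lambda\le2$. If $D^j$ is a product of $j\le2$ difference operators, then for every $n$
\be\label{ker}
\sum_{x\in h\sL}|D^jG(\tau,x)|\Big(1+\frac{|x|}{\sqrt\tau+h}\Big)^n\le\frac{C_n}{(\sqrt\tau+h)^j}.
\ee
\end{lem}

\begin{proof}
Let $J:\bR^2\to\mathbf C$ be the real linear map with $Je_k=e^{i\xi\cdot e_k}-1$ for $k=1,2$. Since $e_3=e_2-e_1$, we have $|Je_k|=|e^{i\xi\cdot e_k}-1|$ for $k=1,2,3$. Writing $Jz=\xi'\cdot z+i\xi''\cdot z$, we get
$$
P_M(\xi)=\sum_k\big((e_k\cdot\xi')^2+(e_k\cdot\xi'')^2\big)B_k(M)\ge c(|\xi'|^2+|\xi''|^2)I\ge c|\xi|^2I
$$
by \eqref{acou} and compactness.

By scaling we may take $h=\lambda=1$. Set $\omega=\sqrt{1+\tau}$ and $P=P_M$. We have $|\grad P|\le C|\xi|$, the higher derivatives of $P$ are bounded, and
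$$
\d e^{-\tau P}=-\int_0^\tau e^{-(\tau-s)P}(\d P)e^{-sP}ds .
$$
By induction, $|\d^\alpha e^{-\tau P}|\le C_\alpha\omega^{|\alpha|}e^{-c_\alpha\tau|\xi|^2}$. The multiplier $\mu_j$ of $D^j$ is smooth and periodic, and vanishes to order $j$ at $0$. Hence
$$
|\d^\alpha(\mu_je^{-\tau P})|\le C_\alpha\omega^{|\alpha|-j}e^{-c'_\alpha\tau|\xi|^2}.
$$
Integrating by parts in the Fourier inversion formula yields $|D^jG(\tau,x)|\le C_n\omega^{-2-j}(1+|x|/\omega)^{-n-3}$, and \eqref{ker} follows.
\end{proof}

\begin{proof}[Proof of Proposition \ref{P-sharp}]
The directions of the dual lattice $\Gamma^*$ are dense, so we may assume $\xi\in\Gamma^*$. As $h\to0$, the matrix $h^{-2}P_A(h\xi)$ tends to $\sum_k(e_k\cdot\xi)^2B_k(A)$, which has a negative eigenvalue. By \eqref{FE} and \eqref{hess}, the Hessian of $\cQ$ at the lattice has a negative direction for small $h$. Hence there are configurations arbitrarily close to the lattice with strictly smaller energy. Since the energy decreases along the flow, they cannot converge to a translate of the lattice.

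For the last claim, let $Me_1=(1,0)$ and $Me_2=(\tau,1)$, which is acute for small $\tau>0$. As $\tau\to0$, we have $(\kappa_1,\kappa_2,\kappa_3)\to(1,1,0)$. For $v=(0,1)$ and $0\neq\xi\perp e_2$, the right-hand side of \eqref{acou} tends to $-\frac16(e_1\cdot\xi)^2<0$. It remains to normalize the determinant.
\end{proof}

\begin{lem}\label{L-flat}
Let $\de$ be small enough.

{\rm(a)} If $X$ is $\de$-flat, then $A\in\cC_{2\de}$, and the matrix $M$ of \eqref{flat} satisfies
$$
|X(x+z)-X(x)-Mz|\le C\de r|M|(1+|z|/r)^2\qquad\text{for all }z\in\bR^2 .
$$

{\rm(b)} If $X$ is $\de$-flat, its interpolant of mesh $h$ is $4\de$-flat.

{\rm(c)} A quasiconformal deformation whose Beltrami coefficient is bounded by $\de$ is $C\de$-flat for the cone of similarities.
\end{lem}

\begin{proof}
(a) Let $M_j$ be the matrix associated with the disc $B(x,2^jr)$, with $M_0=M$. Comparing two consecutive discs gives $|M_{j+1}-M_j|\le C\de|M_j|$, so that $|M_j-M|\le C\de2^j|M|$. Applying \eqref{flat} on the smallest of these discs containing $x+z$ gives the inequality. Since $X-A$ is bounded, $|A-M_j|\le\de|M_j|+o(1)$ as $j\to\infty$, and so $A\in\cC_{2\de}$.

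(b) For $r\ge h$, the interpolant on $B(x,r)$ only involves values of $X$ in $B(x,2r)$, and interpolation preserves affine maps.

(c) This is a classical consequence of \cite{AB}. In complex notation, let
$$
g(z)=\frac{X(x+rz)-X(x)}{X(x+r)-X(x)},
$$
and let $\mu$ be the Beltrami coefficient of $g$. For $|\zeta|<1$, the quasiconformal map $g^\zeta$ fixing $0$ and $1$ with coefficient $\zeta\mu/\de$ depends holomorphically on $\zeta$. For $|\zeta|\le\frac12$ these maps are normalized and $3$-quasiconformal, hence uniformly bounded on the unit disc. Since $g^0=\id$ and $g^\de=g$, the Schwarz lemma gives $|g(z)-z|\le C\de$ for $|z|\le1$.
\end{proof}

By (a) and $\det A=1$, the matrix $A$ ranges over a compact set. Therefore the diameter, the injectivity radius and the Poincar\'e constant of $\Pi$ are under control, and $h\le C$.

\begin{proof}[Proof of Corollary \ref{C-angle}, given Theorem \ref{T-part}]
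If $\de<\pi/21$, every vertex of the lifted Delaunay triangulation has degree $6$. Replace each triangle by an equilateral one of side $h$. The result is a complete, simply connected flat surface, that is, the plane triangulated by $h\sL$. The group $\Lambda$ acts on it freely by orientation-preserving isometries, hence by translations. We obtain a deformation of mesh $h$, where $h$ is chosen so that $\det A=1$. Its Beltrami coefficient is $O(\de)$, so Lemma \ref{L-flat}(c) and Theorem \ref{T-part} apply.
\end{proof}

\section{Uniform stability of the particle system}\label{S-part}

In this section we prove Theorem \ref{T-part}, and we write $X$ for $X_h$. Let $R\ge1$ and $K_0\ge R$ be large numbers. They are chosen in Step 6, and until then the constants $C$ do not depend on them. Set
$$
\eps=K_0\de,\qquad\vt_R(t)=\min(t,R)^{-1/2}.
$$
We say that $P_\eps(t)$ holds if, for every reference triangle $T$ and every vertex $x$ of $T$, the matrix $M=\grad X(t)|_T$ satisfies
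$$
M\in\cC_\eps,\qquad|D^2X(t,x)|\le\eps\min\big(\vt_R(t),|M|/h\big).
$$
Flatness on the discs of radius $2h$ gives $P_{C\de}(0)$. Under $P_\eps$, neighboring triangles have comparable gradients by \eqref{osc}, and the total area is fixed. For fixed $h$, the configuration thus stays, up to translations, in a compact set of acute configurations, on which the vector field in \eqref{ODE} is $C^1$. By continuity, global existence and $P_\eps(t)$ for all $t$ follow from the implication
\be\label{boot}
P_\eps\text{ holds on }[0,t],\ t>0\quad\Longrightarrow\quad P_{\eps/2}(t).
\ee
In Steps 1--6 we assume that $P_\eps$ holds on $[0,t]$.

\step{Step 1: Size of the gradient and of the velocity.}

Since $|M|^2\le C\det M$ on $\cC_\eps$, we have
\be\label{area}
\int_\Pi|\grad X|^2dx\le C .
\ee
Suppose that $|\grad X|=m$ on some triangle. If $m/\vt_R\le h$, this triangle has area at least $cm^2/\vt_R^2$. Otherwise, \eqref{osc} shows that $|\grad X|\ge m/2$ on a disc of radius $m/\vt_R$. In both cases \eqref{area} gives $m^2\min(1,m^2/\vt_R^2)\le C$, that is,
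\be\label{size}
|\grad X|^2\le C(1+\vt_R).
\ee
Thus $\de|\grad X|^2\le C\de\sqrt R\,\vt_R\le C\eps\vt_R$. By Lemma \ref{L-vel},
\be\label{speed}
|\d_tX(x)|\le C\eps\vt_R\big|\grad X|_T\big|^2\qquad\text{for each vertex $x$ of }T.
\ee
Finally, $A$ is the mean of $\grad X$, so that \eqref{osc} gives
\be\label{nearA}
|\grad X-A|\le C\eps\vt_R .
\ee

\step{Step 2: Intrinsic rescaling.}

Fix a triangle $T_0$ with vertex $x_0$, and let $m_0$ be the norm of $\grad X(t)|_{T_0}$. Set $t_1=0$ if $t\le2R$, and $t_1=t-R$ otherwise. Let $\tau=t-t_1$, $\ell=m_0\sqrt\tau$, and
$$
\hat X(s,z)=\frac{X(t_1+\tau s,x_0+\ell z)-X(t,x_0)}{m_0\ell},\qquad0\le s\le1 .
$$
Then $\hat X$ solves \eqref{ODE} with mesh $\hat h=h/\ell$ and density $\hat\rho(y)=\rho(X(t,x_0)+m_0\ell y)$. By \eqref{size}, $m_0\ell=m_0^2\sqrt\tau\le C\sqrt R$, so that
$$
\|\hat\rho-1\|_{C^2}\le\beta:=CR\de .
$$
We have $\grad\hat X=\grad X/m_0$ and $D^2\hat X=\sqrt\tau D^2X$, while $\vt_R(t_1+\tau s)\le2(\tau s)^{-1/2}$.

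We drop the hats until the end of Step 6, and we still call $T_0$ the rescaled triangle. On each triangle and at its vertices,
\be\label{resc}
|D^2X|\le\eps\min\big(2s^{-1/2},|\grad X|/h\big),\qquad|\d_sX|\le C\eps s^{-1/2}|\grad X|^2 .
\ee
Moreover $X(1,0)=0$, and $M_1:=\grad X(1)|_{T_0}$ has norm $1$. Since $\tau^{-1/2}\le\vt_R(t)$, the implication \eqref{boot} reduces to
\be\label{goal}
M_1\in\cC_{\eps/2},\qquad|D^2X(1,0)|\le\tfrac12\eps\min(1,1/h).
\ee

\step{Step 3: Variation of the gradient in time.}

We claim that on every triangle $T$, for $0<s\le1$,
\be\label{time}
\begin{aligned}
|\grad X(s)-\grad X(1)|&\le C\eps s^{-1/10}\sqrt{1-s}\,|\grad X(1)|,\\
|\grad X(s)|&\ge cs^{1/10}|\grad X(1)| .
\end{aligned}
\ee
First let $s'/2\le s<s'\le1$. Let $m$ be the maximum of $|\grad X|$ on $[s,s']\times T$, and set $r=m\sqrt{s'-s}$.

If $r\le h$, we apply the second bound of \eqref{resc} at the vertices of $T$. The gradient on $T$ changes by at most
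$$
\frac{C\eps m^2(s'-s)}{h\sqrt{s'}}\le C\eps m\sqrt{1-s/s'} .
$$

If $r>h$, choose a multiple $r'\in[r,2r]$ of $h$. Within distance $3r$ of $T$, and at times in $[s,s']$, the gradient differs from $\grad X|_T$ by at most $C\eps r/\sqrt{s'}\le C\eps m$. Hence $|\d_sX|\le C\eps m^2/\sqrt{s'}$ there. Compare $\grad X|_T$ with the difference quotients of step $r'$ in the directions $e_1,e_2$, based at a vertex of $T$. The gradient on $T$ changes by at most
$$
\frac{C\eps}{\sqrt{s'}}\Big(r+\frac{m^2(s'-s)}r\Big)\le C\eps m\sqrt{1-s/s'} .
$$

The same bound holds with $s$ replaced by any time in $[s,s']$. Therefore $m\le2|\grad X(s')|$, and
$$
|\grad X(s)-\grad X(s')|\le C\eps\sqrt{1-s/s'}\,|\grad X(s')| .
$$
This proves \eqref{time} for $s\ge\frac12$. For $2^{-j}\le s<2^{1-j}$ we iterate $j$ times. For small $\eps$ we have $(1+C\eps)^j-1\le C'\eps2^{j/10}$ and $(1-C\eps)^j\ge2^{-j/10}$, which proves the claim.

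\step{Step 4: Times shorter than the lattice time scale.}

Assume that $t_1=0$ and $h\ge H$, where $H\ge1$ is a large constant. By \eqref{time} and \eqref{resc}, $|\grad X(s)|\le Cs^{-1/10}$ within distance $3h$ of the origin. Hence $|\d_sX|\le C\eps s^{-7/10}$ at the nodes of $\overline{B(0,2h)}$, and these nodes move by at most $C\eps$. Consequently $\grad X|_{T_0}$ and $hD^2X(\cdot,0)$ change by at most $C\eps/H$ between $s=0$ and $s=1$. With $P_{C\de}(0)$, this gives
$$
\Dist(M_1,\cC)+h|D^2X(1,0)|\le C\de+C\eps/H .
$$
We fix $H$ so that $C/H\le\frac14$. Then \eqref{goal} holds if $K_0$ is large. From now on, constants may depend on $H$.

If $t_1>0$, then $m_0\ge c$ by \eqref{nearA}, so the rescaled mesh is at most $C/\sqrt R$. This is less than $H$ if $R$ is large. It remains to treat the case $h\le H$.

\step{Step 5: Freezing the coefficients.}

Set $\la x\ra=1+|x|$ and $d(s,x)=\sqrt{1-s}+|x|+h$. For a node $x$, let $M(s,x)$ be the gradient on the triangle $x+T_0$. By \eqref{osc}, $|M(1,x)-M_1|\le C\eps(|x|+h)$. Together with \eqref{time}, this gives
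\be\label{grow}
|M(s,x)-M_1|\le C\eps s^{-1/10}d(s,x),\qquad|M(s,x)|\le Cs^{-1/10}\la x\ra .
\ee
Integrating $|\d_sX|\le C\eps s^{-7/10}\la x\ra^2$ backward from $s=1$, we also get
\be\label{grow0}
|X(s,x)|\le Cd(s,x)\la x\ra^2,\qquad0\le s\le1 .
\ee
Write the equation as
$$
\d_sX=LX+S(M_1)\grad\rho(0)+g,\qquad L=\rho(0)\sum_kB_k(M_1)\Delta_k .
$$
By Lemma \ref{L-vel} and \eqref{Lip}, with $M=M(s,x)$,
$$
\begin{aligned}
|g|\le{}&C\big((1+|M|)|M-M_1|+\beta|X||M|^2\big)|D^2X|\\
&+C\beta\big((1+|M|)^3|M-M_1|+|X||M|^4\big)+|\cE| .
\end{aligned}
$$
We insert \eqref{resc}, \eqref{grow} and \eqref{grow0}. In $\cE$ we use $h\le d$, except in the term $h|M||D^2X|^2$ for $s\le\frac12$, where we use $h|D^2X|\le\eps|M|$ and $d\ge\frac12$. The result is
\be\label{gest}
|g(s,x)|\le C(\eps^2+\beta)\,s^{-4/5}\,d(s,x)\la x\ra^6 .
\ee
The factor $d$, which reflects that the coefficients were frozen at $(s,x)=(1,0)$, is essential below.

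Next we decompose the initial value as $X(0,x)=X(0,0)+M_0x+u(x)$, with
\be\label{init}
M_0\in\cC_{2\de},\qquad|M_0|\le C,\qquad|u(x)|\le C(\de+\eps/R)\la x\ra^2 .
\ee
If $t_1=0$, take the matrix given by flatness on $B(0,H)$. It is bounded by \eqref{grow0}, and Lemma \ref{L-flat}(a) gives the bound on $u$. If $t_1>0$, take $M_0=A/m_0$. In this case $t_1>R$, so by \eqref{nearA} the periodic part of the original map has oscillation at most $C\eps/\sqrt R$ at time $t_1$. Dividing by $m_0\ell\ge c\sqrt R$ gives $|u|\le C\eps/R$.

\step{Step 6: Closing the estimate.}

The operator $L$ annihilates affine maps, and the term $S(M_1)\grad\rho(0)$ is constant. For $j=1,2$, Duhamel's formula therefore gives
$$
D^j(X(1)-M_0)(0)=\sum_xD^jG(1,-x)u(x)+\int_0^1\sum_xD^jG(1-s,-x)g(s,x)\,ds .
$$
By \eqref{ker} and \eqref{init}, the first sum is at most $C(\de+\eps/R)$. Since $\sqrt{1-s}+h\le C$, we also deduce from \eqref{ker} that
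$$
\sum_x|D^jG(1-s,-x)|\,d(s,x)\la x\ra^6\le C(\sqrt{1-s}+h)^{1-j}\le C(1-s)^{-1/2}.
$$
The function $s^{-4/5}(1-s)^{-1/2}$ is integrable, so \eqref{gest} yields
$$
|M_1-M_0|+|D^2X(1,0)|\le C\big(R\de+\eps^2+\eps/R\big)=C\eps\Big(\frac R{K_0}+\eps+\frac1R\Big).
$$
We choose first $R$ large, then $K_0$ large, and finally $\de_0$ small. Since $h\le H$ and $M_0\in\cC_{2\de}$, we obtain \eqref{goal}. This proves \eqref{boot}.

\step{Step 7: Conclusion.}

We return to the original variables, and let the constants depend on $R$, which is now fixed. We have proved $P_\eps(t)$ for all $t$, and $\vt_R\le\vt$. This is the first part of the theorem. Applying \eqref{time} with $t=2R$, together with \eqref{nearA} and \eqref{speed}, we also get
\be\label{after}
c\,\vt^{-1/5}\le|\grad X|\le C\vt^{1/5},\qquad|\d_tX|\le C\eps\vt^{7/5}.
\ee

Now let $\rho\equiv1$. By \eqref{weak}, the mean $b$ of $X-A$ is conserved. Set $u=X-A-b$ and $\|u\|_h^2=\la u,u\ra_h$; this norm is equivalent to that of $L^2(\Pi)$. By \eqref{nearA} and \eqref{after}, $\|u(t)\|_h\le C\eps$ for $t\le1$, and $\|\grad u(t)\|_\infty\le C\eps$ for $t\ge1$.

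The gap $\gamma_h$ is the least eigenvalue of the matrices $h^{-2}P_A(h\xi)$, over $\xi\in\Gamma^*\setminus(h\sL)^*$. Lemma \ref{L-ker} gives $c\le\gamma_h\le C$. By \eqref{hess} and the Legendre--Hadamard condition,
$$
\int_\Pi\grad^2F(A)(\grad u,\grad u)\,dx\ge\max\big(\gamma_h\|u\|_h^2,\ c\|\grad u\|_{L^2}^2\big).
$$
Taking $\phi=u$ in \eqref{weak} and expanding $\grad F$ at $A$, we find for $t\ge1$
\be\label{decay}
\tfrac12\frac d{dt}\|u\|_h^2\le-\gamma_h\big(1-C\|\grad u\|_\infty\big)\|u\|_h^2 .
\ee
In particular $\|u\|_h\le C\eps e^{-\gamma_ht/2}$. Moreover
$$
\|\grad u\|_\infty\le C(\eps r+r^{-2}\|u\|_h),\qquad0<r\le c,\quad t\geq 1.
$$
For $r\le h$ this is the inverse inequality on one triangle. For $r>h$ it follows from \eqref{osc}, by comparing $\grad u$ with its smooth average at scale $r$. The choice $r=ce^{-\gamma_ht/6}$ gives $\|\grad u\|_\infty\le C\eps e^{-\gamma_ht/6}$. This is integrable in time, so \eqref{decay} yields $\|u\|_h\le C\eps e^{-\gamma_ht}$. The proof of Theorem \ref{T-part} is complete. \qed

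\smallskip
If $A\in\cC$ and $|\grad X^{in}_h-A|\le\de|A|$, one can always take $M_0=A/m_0$ in Step 5. Steps 4 and 6 then give $|\grad X_h(t)-A|\le C\eps$ for all $t\ge0$, so smallness in the Lipschitz norm is preserved. For $\Lambda=\sL$ and $A=I$, the shortest vectors of $\Gamma^*$ have length $4\pi/\sqrt3$, and \eqref{hex} gives $\gamma_h\to2\pi^2/(3\sqrt3)$ as $h\to0$.

\section{The continuous flow and the limit of many particles}\label{S-cont}

In this section we prove Theorem \ref{T-cont}. By Lemma \ref{L-flat}(b), the results of section \ref{S-part} apply to $X_h$ with $4\de$ in place of $\de$. Constants may now depend on $K_0$, and $\|\cdot\|$ is the norm of $L^2(\Pi)$. We may assume $h\le1$.

\step{Step 1: Smoothing the discrete solution.}

Let $Y_h=\chi_h\star X_h$, where $\chi_h$ is a standard even mollifier supported in $B(0,h)$. Then
$$
Y_h(x)=\sum_{z\in h\sL}\psi(x-z)X_h(z),
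$$
where the weights $\psi(x-z)$ are nonnegative, add up to $1$, and vanish for $|x-z|\geq 2h$. Set $m=|\grad Y_h(x)|$. If $z$ is a node within distance $2h$ of $x$, and $M_z$ is the gradient on a triangle at $z$, then \eqref{osc} gives
$$
|M_z-\grad Y_h(x)|\le C\de\min(h\vt,m),\qquad|X_h(z)-Y_h(x)|\le Chm .
$$
With \eqref{after}, it follows that $Y_h$ satisfies \eqref{class} for a suitable $K\geq 2$, which we now fix, and that $m\ge c\vt^{-1/5}$. From now on $\eps=K\de$, and constants may depend on $K$. Note that $m^2\le C\vt$.

The expressions $\d_tY_h(x)$ and $\Delta_kY_h(x)$ are the averages of $\d_tX_h(z)$ and $\Delta_kX_h(z)$ with the same weights. Also $\Delta_kY_h=\d_k^2Y_h+\d_kg_k$, where
$$
g_k(x)=\int_{-1}^1(1-|\theta|)\big(\d_kY_h(x+\theta he_k)-\d_kY_h(x)\big)d\theta .
$$
Lemma \ref{L-vel} and \eqref{Lip} now show that $Y=Y_h$ satisfies
\be\label{approx}
\d_tY=\rho(Y)\sum_kB_k(\grad Y)(\d_k^2Y+\d_kg_k)+S(\grad Y)\grad\rho(Y)+g_0,
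\ee
with
\be\label{resid}
|g_k|\le C\eps h\vt\quad(k=1,2,3),\qquad|g_0|\le C\eps h\vt^2|\grad Y| .
\ee
By \eqref{area}, $\|Y_h-X_h\|\le Ch$. Flatness on discs of radius $h$ gives $|X_h(0)-X^{in}|\le C\de h|\grad X_h(0)|$. Hence
\be\label{start}
\|Y_h(0)-X^{in}\|\le Ch .
\ee

\step{Step 2: Existence.}

If $h_0$ is admissible, so is $h_0/n$. Along this sequence $Y_h(0)\to X^{in}$ uniformly, and $|\d_tY_h|\le C\vt^{7/5}$, which is integrable near $t=0$. By \eqref{class} and interpolation, a subsequence converges locally uniformly on $[0,\infty)\times\bR^2$ to a map $X$, and the gradients converge locally uniformly for $t>0$.

Locally in $t>0$, the second derivatives converge weakly-$*$ in $L^\infty$. The terms $\d_kg_k$ are bounded and tend to $0$ in distributions, hence weakly-$*$. We can therefore pass to the limit in \eqref{approx}. The map $X$ solves \eqref{PDE2} and satisfies \eqref{class}, the lower bound on $m$ ensuring that $\grad X\ne0$.

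Along \eqref{ODE} we have $\frac d{dt}\cQ=-h^4\sum_x|\d_tX_h(x)|^2$, and $\cQ\le Ch^2$ at $t=1$. By lower semicontinuity,
\be\label{diss}
\int_1^\infty\|\d_tX\|^2dt\le C .
\ee

\step{Step 3: A comparison estimate.}

Let $X$ and $Y$ satisfy \eqref{class} with the same $A$. Assume that $X$ solves \eqref{PDE2}, and that $Y$ solves \eqref{approx}--\eqref{resid} for some $h\ge0$. For $h=0$ this means that $Y$ is an exact solution.

Finsler's lemma \cite{Fi} states that if a quadratic form $q_1$ is positive at the nonzero zeros of a quadratic form $q_2$, then $q_1+\lambda q_2$ is positive definite for some real $\lambda$. We apply it to $q_1=\grad^2F(M)$ and $q_2=\det$. The suitable values of $\lambda$ form an open interval. By a partition of unity we obtain a smooth function $\lambda(M)$, homogeneous of degree $2$, such that
$$
\sA(M)(P,P):=\grad^2F(M)(P,P)+\lambda(M)\det P\ge c|M|^2|P|^2,\qquad M\in\cC_{\eps_0}.
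$$
The determinant vanishes on matrices of rank one. Hence, by \eqref{acou},
$$
\sA(M):\grad^2X=\sum_kB_k(M)\d_k^2X,
$$
where $(\sA:\grad^2X)_i=\sum_{j,l,n}\sA_{ij,ln}\,\d_{x_j}\d_{x_n}X_l$. Moreover $\sA$ obeys the first bound in \eqref{Lip}.

Set $w=Y-X$ and $m=|\grad X|+|\grad Y|$. Let $\sA_X=\rho(X)\sA(\grad X)$, define $\sA_Y$ likewise, and let $\bar\sA=\frac12(\sA_X+\sA_Y)$. Then
\be\label{weq}
\d_tw=\bar\sA:\grad^2w+f+\rho(Y)\sum_kB_k(\grad Y)\d_kg_k+g_0,
\ee
where
$$
f=\tfrac12(\sA_Y-\sA_X):\grad^2(X+Y)+S(\grad Y)\grad\rho(Y)-S(\grad X)\grad\rho(X).
$$
This symmetric splitting does not require $\grad X$ and $\grad Y$ to be close. From \eqref{class}, \eqref{Lip} and $m^2\le C\vt$ we obtain
$$
\bar\sA\ge cm^2,\qquad|\grad\bar\sA|+\big|\grad\big(\rho(Y)B_k(\grad Y)\big)\big|\le C\eps\vt m,
$$
$$
|f|\le C\eps\big(\vt m|\grad w|+\vt^2|w|\big).
$$
Multiply \eqref{weq} by $w$, and integrate by parts in the first and third terms on the right. We get
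$$
\begin{aligned}
\tfrac12\frac d{dt}\|w\|^2+c\|m\grad w\|^2\le{}&C\eps\int_\Pi\big(\vt m|\grad w||w|+\vt^2|w|^2\big)dx\\
&+C\eps h\int_\Pi\big(\vt m^2|\grad w|+\vt^2m|w|\big)dx .
\end{aligned}
$$
As in \eqref{area}, $\|m\|\le C$. Young's inequality gives
\be\label{comp}
\frac d{dt}\|w\|^2+c\|m\grad w\|^2\le C\eps\vt^2\big(\|w\|^2+h^2\big).
\ee
Since $\vt^2=1/t$ for $t\le1$, it follows that
\be\label{short}
\|w(t)\|^2+h^2\le(t/s)^{C\eps}\big(\|w(s)\|^2+h^2\big),\qquad0<s\le t\le1 .
\ee

For $t\ge1$ we have $|\grad X-A|+|\grad Y-A|\le C\eps$, so $m\ge c$. Let $a(t)$ be $A^{-1}$ times the mean of $Y(t)-X(t)$, and set
$$
\tilde X(t)=X(t,\cdot+a(t)),\qquad\tilde w=Y-\tilde X .
$$
Then $\tilde w$ has mean zero. It solves \eqref{weq}, with $\tilde X$ in place of $X$ and with the additional term $-\grad\tilde X\,\dot a$. We integrate this equation over $\Pi$, integrating by parts as before. Since $\grad\tilde X$ has mean $A$, we find
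$$
|\dot a|\le C\eps(\|\tilde w\|_{H^1}+h).
$$
The contribution of the additional term to the energy estimate is
$$
\Big|\int_\Pi\tilde w\cdot(\grad\tilde X-A)\dot a\,dx\Big|\le C\eps\|\tilde w\||\dot a| .
$$
For small $\eps$, the Poincar\'e--Wirtinger inequality absorbs this term and the term $C\eps\|\tilde w\|^2$ in \eqref{comp}. Hence there is $\gamma>0$ such that
\be\label{long}
\|\tilde w(t)\|\le C\big(e^{-\gamma t}\|\tilde w(1)\|+h\big),\qquad t\ge1 .
\ee
Here $\|\tilde w(1)\|\le C\min(1,\|w(1)\|)$.

\step{Step 4: Uniqueness and rate of convergence.}

Every solution satisfying \eqref{class} obeys $|\d_tX|\le C\vt^{7/5}$, and so does $Y_h$. Therefore
$$
\|w(s)\|\le\|w(0)\|+Cs^{3/10},\qquad s\le1 .
$$
For two solutions with the same initial datum, take $h=0$ and let $s\to0$ in \eqref{short}. Since $C\eps<3/5$, we get $w=0$ on $[0,1]$. By \eqref{comp}, $w=0$ for all times. This proves (i).

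For $Y=Y_h$, take $s=h^4$ and use \eqref{start}. We get $\|w(t)\|\le Ch^{1-C\de}$ for $t\le1$. Together with \eqref{long}, this proves (iii), with $a_h=0$ on $[0,1)$ and $a_h=a$ afterwards. If $\rho\equiv1$, the means of $X-A$ and $Y_h-A$ are conserved. Then $|a(t)|\le Ch$ by \eqref{start}, and the shift can be omitted.

\step{Step 5: Convergence to equilibrium.}

Let $Ab(t)$ be the mean of $X(t)-A$, and set $Z(t)=X(t,\cdot-b(t))$. If $Z'$ is defined in the same way from another solution $X'$, then \eqref{long} with $h=0$ reads
$$
\|Z'(t)-Z(t)\|\le Ce^{-\gamma t}.
$$
This applies in particular to $X'=X(\cdot+s)$ for any $s>0$. Hence $Z(t)$ converges exponentially fast in $L^2$ to a map $X_\rho$ which does not depend on the initial datum. By interpolation with \eqref{class}, the convergence is also exponential in $C^1$, with a smaller $\gamma$.

By \eqref{PDE}, $A\dot b$ is the mean of $-F(\grad Z)\grad\rho(Z)$. So $\dot b$ converges exponentially fast to a constant. This constant is $0$, because $|\dot b|\le C\|\d_tX\|$ and \eqref{diss} holds. Thus $b(t)$ converges exponentially fast to some $a\in\bR^2$, and $X(t)\to X_\rho(\cdot+a)$ exponentially fast in $C^1$. Passing to the limit in the weak form of \eqref{PDE} on $[t,t+1]$ shows that $X_\rho$ is stationary. If $\rho\equiv1$, we may take $X'=A$, whence $X_\rho=A$. This proves (ii). \qed

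\section{The limiting density of points}\label{S-dens}

We finally prove Theorem \ref{T-dens}. We may assume that $\de:=\|\rho-1\|_{C^2}>0$. Since $X_\rho$ does not depend on the initial datum, we can obtain it by starting from the identity, which is $\de$-flat. Thus $u=X_\rho-\id$ satisfies $|\grad u|+|\grad^2u|\le C\de$.

Set $f=\log\rho(X_\rho)$. After division by $\rho(X_\rho)$, the stationary form of \eqref{PDE2} is
$$
\sum_kB_k(\grad X_\rho)\d_k^2u+S(\grad X_\rho)(\grad X_\rho)^{-T}\grad f=0 .
$$
By \eqref{hex}, this can be written as
$$
3\Delta u+10\grad\Div u+5\grad f=g,\qquad|g|\le C\de\big(|\grad^2u|+|\grad f|\big).
$$
Using Fourier series and absorbing the term $C\de\|\grad^2u\|$, we get $\|\grad^2u\|\le C\|\grad f\|$. The orthogonal projection of $\Delta u$ onto gradient fields is $\grad\Div u$. Projecting the equation therefore gives
$$
\|\grad(13\Div u+5f)\|\le\|g\|\le C\de\|\grad f\| .
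$$
On the other hand $\log\nu_\rho(X_\rho)=-\log\det(I+\grad u)$, so that
$$
\grad\big(\log\nu_\rho(X_\rho)\big)=-\grad\Div u+O(\de|\grad^2u|).
$$
Combining the last two estimates,
$$
\big\|\grad\big(\log\nu_\rho(X_\rho)-\tfrac5{13}f\big)\big\|\le C\de\|\grad f\| .
$$
The change of variables $y=X_\rho(x)$ is $C^1$-close to the identity and gives the inequality of the theorem. If $\nu_\rho$ were proportional to $\rho^{1/2}$, its left-hand side would equal $\frac3{26}\|\grad\log\rho\|_{L^2}$. For $C\de<\frac3{26}$, this forces $\rho$ to be constant. \qed

\end{document}
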